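\documentclass[11pt]{article}
\usepackage[margin=2.5cm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}

\title{The alphabet threshold and the size of traceability codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $M(n,q,k)$ be the largest size of a $q$-ary $k$-traceability code of length $n$. We show that $M(n,q,k)$ grows exponentially in $n$ if and only if $q\ge k^2-\lfloor k/2\rfloor$. This settles a problem going back to Barg and Kabatiansky. We prove that the asymptotic rate is smaller than $1/k^2$ over every alphabet and tends to $1/k^2$ as $q\to\infty$. We also show that $M(n,q,k)=\Theta(q^{\lceil n/k^2\rceil})$ for all fixed $n$ and $k$, answering a question of Blackburn, Etzion and Ng.
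\end{abstract}

\section{Introduction}

Fix integers $q,k\ge2$ and an alphabet $\Sigma$ of size $q$. A code of length $n$ is a set $C\subseteq\Sigma^n$. We write $x(i)$ for the $i$-th entry of a word $x$, and $d(x,y)$ for the Hamming distance. A \textit{coalition} is a nonempty set $P\subseteq C$ of at most $k$ codewords. A word $w$ is a \textit{descendant} of $P$ if $w(i)\in\{x(i):x\in P\}$ for every $i$. We say that $P$ \textit{frames} a codeword $y\notin P$ if some descendant $w$ of $P$ satisfies $d(w,y)\le d(w,x)$ for all $x\in P$.

\begin{mydef}
A code is a \textit{$k$-traceability code} if no coalition frames a codeword. Equivalently, every codeword nearest to a descendant of a coalition belongs to that coalition. We denote the largest size of such a code in $\Sigma^n$ by $M(n,q,k)$, and put
\[R(q,k)=\limsup_{n\to\infty}\frac{\log_q M(n,q,k)}{n}.\]
\end{mydef}

These codes originate in the work of Chor, Fiat and Naor \cite{CFN} on tracing the source of pirated digital content; see \cite{SSW,Kab19} for background. Every code with minimum distance above $(1-1/k^2)n$ is a $k$-traceability code. Two basic problems ask how much better one can do.

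The first concerns small alphabets. By the Plotkin bound, the distance condition yields a positive rate only for $q>k^2$, whereas the known necessary condition is $q\ge k+1$ \cite{SSW}. Barg and Kabatiansky \cite{BK} asked what happens in between. For the weaker identifiable parent property, $k+1$ symbols are enough \cite{BCEKZ}. Kabatiansky \cite{Kab04} proved that $R(3,2)>0$, and Blackburn, Etzion and Ng \cite{BEN} used random codes to show that $R(q,k)>0$ for $q\ge k^2-\lceil k/2\rceil+1$. To the best of our knowledge, the whole range $k+1\le q\le k^2-\lceil k/2\rceil$ has remained open for every $k\ge3$.

The second concerns large alphabets, where Reed--Solomon codes give $q^{\lceil n/k^2\rceil}$ codewords. It was asked in \cite{BEN} whether this is optimal up to a factor depending only on $n$ and $k$. This was confirmed there for $k=2$, and by Shangguan, Ma and Ge \cite{SMG} for $k=3$. Gu and Miao \cite{GM} proved an analogous bound for set systems. For codes and general $k$, the best bound we know of is inherited from the identifiable parent property \cite{AS,Bla}. It has exponent $\lceil n/(\lfloor k^2/4\rfloor+k)\rceil$, and it gives
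\begin{equation}\label{eq:old}
R(q,k)\le\frac1{\lfloor k^2/4\rfloor+k}.
\end{equation}

We solve both problems. Our first result locates the phase transition in the alphabet size. Throughout, we write
\[q_k=k^2-\lfloor k/2\rfloor.\]

\begin{thm}\label{main}
Let $k\ge2$. If $q<q_k$, then $M(n,q,k)=2^{o(n)}$. If $q\ge q_k$, then there is a $\delta>0$ such that $M(n,q,k)\ge(1+\delta)^n$ for all large $n$.
\end{thm}

We record some standard facts, against which the remaining results can be measured.

\begin{prop}\label{easy}
\begin{enumerate}[label=(\roman*)]
\item $M(n,2,k)\le2$.
\item $M(n,q,k)\ge q^{\lceil n/k^2\rceil}$ if $q\ge n$ is a prime power.
\item $R(q,k)\ge 1/k^2-1/\log_2q$.
\end{enumerate}
\end{prop}
\begin{proof}
The majority word of three binary codewords descends from any two of them. Hence one of the three that is closest to it is framed by the other two, which proves (i). Next, suppose that distinct codewords agree in fewer than $n/k^2$ positions. A descendant of a coalition agrees with one of its members in at least $n/k$ positions, and with any outsider in fewer than $n/k$ positions, so nobody is framed. Reed--Solomon codes now give (ii). A greedily chosen code has at least $2^{-n}q^{n/k^2}$ words, which gives (iii).
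\end{proof}

The next theorem improves \eqref{eq:old} for all $q$ and $k$.

\begin{thm}[Upper bound]\label{upper}
For all $q,k\ge2$,
\[R(q,k)\le\frac{q-2}{k(kq-2)}<\frac1{k^2}.\]
Consequently, $\lim_{q\to\infty}R(q,k)=1/k^2$.
\end{thm}

\begin{thm}[Upper bound when $q$ is large]\label{fixed}
For all $n\ge1$ and $q,k\ge2$,
\[M(n,q,k)\le k^2(kn)^n\,q^{\lceil n/k^2\rceil}.\]
Consequently, $M(n,q,k)=\Theta(q^{\lceil n/k^2\rceil})$ when $n,k$ are fixed and $q\to\infty$.
\end{thm}

Our approach is modelled on the treatment of the generalized trifference problem by Bishnoi, Kielak, Kov\'acs, Nagy, Somlai, Vizer and Zheng \cite{Trif}, which builds on \cite{BBDK} and on the classical arguments of Plotkin and Elias. They locate a phase transition by playing a random construction against a coordinatewise count over tuples of codewords. On the exponential side of the transition, they apply the same count inside a suitable small part of the code. Traceability presents two further difficulties. The count only controls the \emph{average} distance from a descendant to the coalition, while framing requires control of every member. Also, to reach the exponent $1/k^2$ we draw the members from $k$ different parts of the code, and these parts have to be compared with each other.

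Section \ref{sec:prelim} sets up the count and shows how to cut a code into parts on which it is concentrated. Theorems \ref{main} and \ref{upper} are proved in Section \ref{sec:proofs}, and Theorem \ref{fixed} in Section \ref{sec:fixed}. Section \ref{sec:concl} discusses alphabets near the threshold and some remaining questions.

\section{Notation and preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. Entropy $H$ is measured with natural logarithms. In this section and the next, asymptotic notation refers to $n\to\infty$ with all other parameters fixed.

\begin{mydef}
For symbols $b,a_1,\dots,a_k$, let $N(a)=|\{j:a_j=a\}|$, and let $m$ be the least positive value of $N$. Put
\[
f(b;a_1,\dots,a_k)=\min_{a:\,N(a)>0}\left(\frac{N(a)}k-\one[a=b]\right)
=\begin{cases}N(b)/k-1&\text{if }N(b)>0,\\ m/k&\text{if }N(b)=0.\end{cases}
\]
For a distribution $p=(p_a)$ on $\Sigma$, let $F(p)=\ee f(Y;X_1,\dots,X_k)$, where $Y,X_1,\dots,X_k$ are independent with law $p$.
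\end{mydef}

By definition, every descendant $w$ of $\{x_1,\dots,x_k\}$ and every word $y$ satisfy
\begin{equation}\label{eq:count}
d(w,y)-\frac1k\sum_{j=1}^kd(w,x_j)\ \ge\ \sum_{i=1}^nf\big(y(i);x_1(i),\dots,x_k(i)\big),
\end{equation}
with equality if each $w(i)$ attains the minimum defining $f$. Since $f=\one[N(b)=0](1+m/k)-(1-N(b)/k)$, we have
\begin{equation}\label{eq:F}
F(p)=\sum_ap_a(1-p_a)\left[\Big(1+\frac1k\Big)(1-p_a)^{k-1}-1\right]+\frac1k\,\ee\big[(m-1)\one_{\mathcal E}\big].
\end{equation}
Here $\mathcal E$ is the event that $N(Y)=0$ and $m\ge2$. In other words, $Y$ is the only one of the $k+1$ entries whose symbol is not repeated. The function $F$ is continuous and vanishes at point masses.

Let $X$ be uniform on a nonempty set $D$ of words of length $n$, and let $p_i^D$ be the law of $X(i)$. We define $\dep(D)$ as the average, over all $(i,i')\in[n]^2$, of the total variation distance between the law of $(X(i),X(i'))$ and $p_i^D\otimes p_{i'}^D$.

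\begin{lem}\label{var}
Let $z_1,\dots,z_t$ be independent, with $z_j$ uniform on a finite set $D_j$ of words of length $n$. For any functions $g_1,\dots,g_n$ with values in $[-1,1]$,
\[\Var\sum_{i=1}^ng_i\big(z_1(i),\dots,z_t(i)\big)\le2n^2\sum_{j=1}^t\dep(D_j).\]
\end{lem}
\begin{proof}
The covariance of the terms $i$ and $i'$ is the difference between the expectations of one $[-1,1]$-valued function under two product measures. Their $j$-th factors are the law of $(z_j(i),z_j(i'))$ and $p_i^{D_j}\otimes p_{i'}^{D_j}$, respectively. The covariance is thus at most twice the sum of the total variation distances between the factors. Now sum over $i$ and $i'$.
\end{proof}

\begin{mydef}
A set $D\subseteq\Sigma^n$ is \textit{$\delta$-regular} if $|D|\ge q^{\delta n/2}$ and $\dep(D)\le n^{-1/8}$.
\end{mydef}

The first part of the next lemma is a form of the pinning lemma of Montanari \cite{Mon} and of Raghavendra and Tan \cite{RT}.

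\begin{lem}\label{cells}
Fix $q$ and $0<\delta<1$.
\begin{enumerate}[label=(\roman*)]
\item Let $I\subseteq[n]$ and $C\subseteq\Sigma^n$ with $|C|\ge q^{|I|+\delta n}$. Then $C$ can be partitioned into cells, the words of each cell agreeing on $I$, so that all but a fraction $o(1)$ of the codewords lie in $\delta$-regular cells. The $o(1)$ term is uniform in $C$ and $I$.
\item Let $\varphi\ge0$ be a continuous function of a distribution on $\Sigma$ which vanishes only at point masses. There is a $c>0$, independent of $n$, such that $\sum_i\varphi(p_i^D)\ge cn$ for every $\delta$-regular $D$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $X$ be uniform on $C$. For independent uniform coordinates $i,i',i_1,i_2,\dots$, put $J_s=I\cup\{i_1,\dots,i_s\}$ and $h_s=\ee\, H(X(i)\mid X|_{J_s})$. Then $0\le h_s\le\ln q$, so $h_s-h_{s+1}\le n^{-1/2}\ln q$ for some $s\le\sqrt n$. This difference is the expected mutual information of $X(i)$ and $X(i')$ given $X|_{J_s}$. Fix a value $J$ of $J_s$ for which the average over $i,i'$ is at most $n^{-1/2}\ln q$, and partition $C$ according to the restriction to $J$.

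By the inequalities of Pinsker and Jensen, the cell $D$ containing $X$ satisfies $\ee\dep(D)\le n^{-1/4}\sqrt{\ln q}$. Hence $\dep(D)\le n^{-1/8}$ with probability $1-o(1)$. The cells of size less than $q^{\delta n/2}$ contain at most $q^{|I|+\sqrt n+\delta n/2}=o(|C|)$ words in total.

(ii) We have $\sum_iH(p_i^D)\ge\ln|D|\ge\frac12\delta n\ln q$. So at least $\delta n/4$ coordinates have $H(p_i^D)\ge\frac14\delta\ln q$. On the compact set of such distributions, $\varphi$ has a positive minimum.
\end{proof}

\section{Proof of the lower and upper bounds}\label{sec:proofs}

\subsection{The lower bound}

As in \cite{BEN}, we use uniformly random words. For even $k\ge4$, our estimate saves one symbol.

\begin{proof}[Proof of Theorem \ref{main} for $q\ge q_k$]
Put $z=1/(2k+1)$. From $q\ge k^2-k/2$ we get $2q-1\ge(2k+1)(k-1)$. As $\operatorname{artanh}$ is increasing and convex on $[0,1)$ and vanishes at $0$,
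\[(k-1)\ln\frac q{q-1}=2(k-1)\operatorname{artanh}\frac1{2q-1}\le2\operatorname{artanh}z=\ln\Big(1+\frac1k\Big).\]
Thus for uniform $p$ the sum in \eqref{eq:F} is nonnegative. The last term of \eqref{eq:F} is positive, so $\gamma=F(p)>0$.

Choose $t=\lfloor\frac12e^{\gamma^2n/(2k)}\rfloor$ independent uniform words. Call a tuple $(y,x_1,\dots,x_k)$ of these words, with distinct indices, \textit{bad} if the right side of \eqref{eq:count} is at most $0$. By Hoeffding's inequality, the expected number of bad tuples is at most $t^{k+1}e^{-\gamma^2n/2}\le t/2$. Hence for some outcome we can delete a word from each bad tuple and keep at least $t/2$ words. Let $n$ be so large that $t/2\ge k+1$. The remaining words are distinct, because a tuple with $y=x_1$ is bad.

Suppose that a remaining word $y$ is nearest to a descendant $w$ of a coalition $P$, and $y\notin P$. Extend $P$ to $k$ remaining words other than $y$. By \eqref{eq:count}, one of them is strictly closer to $w$ than $y$ is, a contradiction. So $M(n,q,k)\ge t/2$.
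\end{proof}

\subsection{Alphabets below the threshold}

For trifference, the AM--GM inequality identifies the best distribution of symbols in a coordinate. Its role is played here by the following lemma. The proof takes more care, since $F$ is close to $0$ both at the uniform distribution and near the point masses.

\begin{lem}\label{negative}
Let $k\ge3$ and $q=q_k-1$. Then $F(p)<0$ for every distribution $p$ on $\Sigma$ that is not a point mass.
\end{lem}
\begin{proof}
Let $0$ denote a most likely symbol, and write $p_0=1-\eps$, where $\eps>0$.

\medskip\noindent\textit{Case 1: $k=3$.} Here $q=7$, and $\mathcal E$ is the event $X_1=X_2=X_3\ne Y$. So \eqref{eq:F} becomes
\[3F(p)=\sum_a\psi(p_a),\qquad\psi(x)=x(1-x)(1-8x+6x^2)=x-x^2(9-14x+6x^2).\]
For $0\le x\le\frac12$ we have
\[1-7x-9\psi(x)=\Big(1-8x+\frac{17}2x^2\Big)^2+x^3\Big(10-\frac{73}4x\Big)>0.\]
If $p_0\le\frac12$, summing this over the seven symbols gives $F(p)<0$. Otherwise $\eps<\frac12$. The other six probabilities are at most $\eps$, and their squares sum to at least $\eps^2/6$. Since $9-14x+6x^2$ is positive and decreasing on $[0,1]$,
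\[3F(p)\le\psi(1-\eps)+\eps-\frac{\eps^2}6(9-14\eps+6\eps^2)=\frac{\eps^2}6(-27+74\eps-42\eps^2).\]
The last factor increases on $[0,\frac12]$ to the value $-\frac12$, so again $F(p)<0$.

\medskip\noindent\textit{Case 2: $k\ge4$ and $p_0\ge\frac12$.} Let $L$ be the number of $j$ with $X_j\ne0$, and put
\[s=\sum_{a\ne0}(p_a/\eps)^2>0,\qquad\mu=\ee[m/k\mid L=k].\]
Given $L=k$, the $X_j$ are all equal with probability at most $s$, and otherwise $m\le k/2$. Hence $\mu\le(1+s)/2$.

If $Y=0$, then $f=-L/k$ for $L<k$ and $f=m/k$ for $L=k$. Therefore
\[\ee[f\mid Y=0]=-\eps+\eps^k(1+\mu).\]
If $Y\ne0$, we use $f\le m/k$, which is at most $1-L/k$ when $L<k$. When $L=1$, the conditional mean of $f$ is exactly $1/k-s$, which is smaller than $1-L/k$ by $(k-2+ks)/k$. Therefore
\[\ee[f\mid Y\ne0]\le1-\eps+\eps^k\mu-\eps(1-\eps)^{k-1}(k-2+ks).\]
Combining these and using $\eps\le1-\eps$, we obtain
\begin{align*}
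F(p)&\le(1-\eps)\eps^k(1+\mu)+\eps^{k+1}\mu-\eps^2(1-\eps)^{k-1}(k-2+ks)\\
&\le\eps^2(1-\eps)^{k-1}(3+2\mu-k-ks)\le\eps^2(1-\eps)^{k-1}\big(4-k-(k-1)s\big)<0.
\end{align*}

\medskip\noindent\textit{Case 3: $k\ge4$ and $p_0\le\frac12$.} We first bound the last term of \eqref{eq:F}. As $m-1\le|\{j\ge2:X_j=X_1\}|$, this term is at most $\frac{k-1}k\pp(\mathcal E,\,X_1=X_2)$. On this event the symbol $X_3$ is repeated. So either $X_1=X_2=X_3$, or $X_1=X_2\ne X_3=X_l$ for one of the $k-3$ indices $l\ge4$.

Given $X_1=X_2=X_3$, the other $k-2$ entries, $Y$ among them, are exchangeable. At most one of them can be the only unrepeated entry, so $\mathcal E$ has conditional probability at most $1/(k-2)$. In the same way, given $X_1=X_2\ne X_3=X_l$, it has conditional probability at most $1/(k-3)$. Using $p_a^3\le2p_a^3(1-p_a)$ and $2p_a^2p_b^2\le p_a^3p_b+p_ap_b^3$, we get
\[
\frac1k\ee\big[(m-1)\one_{\mathcal E}\big]\le\frac{k-1}k\Bigg(\frac{\sum_ap_a^3}{k-2}+\sum_{a}\sum_{b\ne a}p_a^2p_b^2\Bigg)\le\frac{k-1}{k-2}\sum_ap_a^3(1-p_a).
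\]
Since $\frac{k-1}{k-2}\le\frac32$, it follows that $F(p)\le\sum_ag(p_a)$, where
\[g(x)=x(1-x)G(x),\qquad G(x)=\Big(1+\frac1k\Big)(1-x)^{k-1}+\frac32x^2-1.\]

We claim that $G$ has a root $x_*\in(0,1/q)$ with $(k-1)x_*\le\frac3{13}$. Note that $G(0)>0$. For $k=4$ we have $q=13$ and $G(\frac1{13})=-\frac{35}{4394}$, which suffices. For $k\ge5$, put $z=1/(2k+1)$ and $x=2z/(k-1)$. Then $\frac1{k(k+1)}\le x\le\frac1q$ and $(k-1)x\le\frac2{11}$. Moreover,
\[\ln\Big(1+\frac1k\Big)\le2z+\frac{2z^3}{3(1-z^2)}=2z+\frac z{6k(k+1)},\qquad(k-1)\ln(1-x)\le-2z-zx.\]
The sum of the two left sides is thus at most $-\frac56zx=-\frac5{12}(k-1)x^2\le-\frac53x^2$. This is less than $\ln(1-\frac32x^2)$, because $\frac32x^2<\frac1{10}$. So $G(x)<0$, and the claim follows.

We now show that $g$ lies below its tangent at $x_*$ throughout $[0,\frac12]$. For $0\le x\le\frac1{k+1}$,
\[g''(x)=-(k+1)(1-x)^{k-2}\big(2-(k+1)x\big)+2+9x-18x^2\le-(k+1)\Big(\frac k{k+1}\Big)^{k-2}+\frac{25}8<0.\]
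Indeed, $(k+1)(\frac k{k+1})^{k-2}$ equals $\frac{16}5$ for $k=4$ and $\frac{125}{36}$ for $k=5$, and it exceeds $(k+3)/e>3.3$ for $k\ge6$. So $g$ is strictly concave on this interval and vanishes at $0$ and $x_*$. Hence $B=-g'(x_*)$ is positive, and
\begin{equation}\label{eq:tangent}
g(x)\le B(x_*-x)
\end{equation}
on $[0,\frac1{k+1}]$. From $G(x_*)=0$ we also get
\[B=x_*\Big[(k-1)\Big(1-\frac32x_*^2\Big)-3x_*(1-x_*)\Big]\le(k-1)x_*\le\frac3{13}.\]
To extend \eqref{eq:tangent} to $[\frac1{k+1},\frac12]$, it is therefore enough to check that $(1-x)G(x)\le-\frac3{13}$ there.
\begin{itemize}
\itemsep0em
\item On $[\frac1{k+1},\frac15]$ we have $(1+\frac1k)(1-x)^{k-1}\le(\frac k{k+1})^{k-2}\le\frac{16}{25}$. So $G(x)\le-\frac3{10}$ and $(1-x)G(x)\le-\frac6{25}$.
\item On $[\frac15,\frac12]$ we have $(1-x)G(x)\le\frac54(1-x)^4-(1-x)(1-\frac32x^2)$. The right side has second derivative $15(1-x)^2+3-9x>0$, and its values at the endpoints are $-\frac6{25}$ and $-\frac{15}{64}$.
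\end{itemize}
Both numbers are less than $-\frac3{13}$. Summing \eqref{eq:tangent} over the $q$ symbols now gives $F(p)\le B(qx_*-1)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $q<q_k$]
The case $k=2$ is Proposition \ref{easy}(i). As $M(n,q,k)$ is nondecreasing in $q$, we may assume that $k\ge3$ and $q=q_k-1$. Suppose that for some $0<\delta<1$ and arbitrarily large $n$ there is a $k$-traceability code $C$ with $|C|\ge q^{\delta n}$. Lemma \ref{cells}(i) with $I=\emptyset$ gives a $\delta$-regular $D\subseteq C$. By Lemma \ref{negative} and Lemma \ref{cells}(ii), we have $\sum_iF(p_i^D)\le-cn$ for a constant $c>0$.

Draw $y,x_1,\dots,x_k$ independently and uniformly from $D$. Fix an order on $\Sigma$, and let $w(i)$ be the first symbol attaining the minimum that defines $f(y(i);x_1(i),\dots,x_k(i))$. Then $w$ is a descendant of $P=\{x_1,\dots,x_k\}$, and \eqref{eq:count} is an equality. Permuting the $x_j$ does not change $w$, so for every $j$,
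\[\ee\big[d(w,y)-d(w,x_j)\big]=\sum_iF(p_i^D)\le-cn.\]
Each of these $k$ differences has variance $o(n^2)$ by Lemma \ref{var}. By Chebyshev's inequality, they are all negative with probability $1-o(1)$. In that case $y\notin P$ and $P$ frames $y$, a contradiction.
\end{proof}

\subsection{The upper bound on the rate}

We now take one codeword $y$, together with $k$ cells through $y$ that are constant on almost disjoint sets of coordinates. Each cell supplies one member of the coalition. To make the statistics of the cells match, we perturb the sets of coordinates slightly, in the manner of the blowing-up lemma \cite{AGK}.

\begin{proof}[Proof of Theorem \ref{upper}]
Put $\Lambda=1+\frac1k-\frac2{kq}$ and $\rho_0=\frac{\Lambda-1}{k\Lambda-1}=\frac{q-2}{k(kq-2)}$. Suppose that $R(q,k)>\rho_0$. Then there are $\rho\in(\rho_0,1/k)$ and $\delta>0$ such that, for arbitrarily large $n$, some $k$-traceability code $C$ has $|C|\ge q^{(\rho+2\delta)n}$. Since $\rho>\rho_0$, the number
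\[\theta=\frac{1-k\rho}{1-\rho}\in(0,1)\qquad\text{satisfies}\qquad\theta\Lambda<1.\]

\medskip\noindent\textit{Step 1: counting inside one cell.} For a $\delta$-regular set $D$, write $p_i=p_i^D$ and
\[u(D)=\sum_{i,a}p_i(a)(1-p_i(a))^2,\qquad v(D)=\sum_{i,a}p_i(a)^2(1-p_i(a)).\]
Lemma \ref{cells}(ii) gives $u(D)+v(D)=\sum_{i,a}p_i(a)(1-p_i(a))\ge cn$, where $c=c(q,\delta)>0$. For any distribution $p$ and distinct $a,b$, we have $p_a(1-p_a)-p_b(1-p_b)=(p_a-p_b)(1-p_a-p_b)$. So the sequences $(p_a)$ and $(p_a(1-p_a))$ are similarly ordered, and Chebyshev's sum inequality gives $v(D)\ge(u(D)+v(D))/q$. Consequently $(1+\frac1k)u(D)+(1-\frac1k)v(D)\le\Lambda(u(D)+v(D))$, and
\begin{equation}\label{eq:gain}
u(D)+v(D)-\theta\Big[\Big(1+\frac1k\Big)u(D)+\Big(1-\frac1k\Big)v(D)\Big]\ge(1-\theta\Lambda)cn.
\end{equation}
Fix $\eps=(1-\theta\Lambda)c/(2k+10)$. For $y\in D$, define
\[\alpha_i=1-p_i(y(i)),\qquad\beta_i=\sum_{a\ne y(i)}p_i(a)^2.\]
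When $y$ is uniform on $D$, the sums $\sum_i\alpha_i$, $\sum_i\alpha_i^2$ and $\sum_i\beta_i$ have means $u(D)+v(D)$, $u(D)$ and $v(D)$, respectively. Call $y$ \textit{typical} in $D$ if all three are within $\eps n$ of their means. By Lemma \ref{var}, all but a fraction $o(1)$ of the words of $D$ are typical.

\medskip\noindent\textit{Step 2: choosing $y$.} Let $\nu$ be the law of a random subset of $[n]$ containing each coordinate independently with probability $\rho$. For each $I$ with $|I|\le(\rho+\delta)n$, fix a partition as in Lemma \ref{cells}(i), and let $D(y,I)$ be the cell of $y$. Call $I$ \textit{good for $y$} if $|I|\le(\rho+\delta)n$, the cell $D(y,I)$ is $\delta$-regular, and $y$ is typical in it. For uniform $y\in C$ and independent $I\sim\nu$, this happens with probability $1-o(1)$. So we can fix a codeword $y$ whose good sets have $\nu$-measure at least $\frac12$.

Cover $[0,n]^2$ by at most $(1+1/\eps)^2$ squares of side $\eps n$. There is a family $\mathcal I$ of good sets, with $\nu(\mathcal I)\ge\eta=\frac12(1+1/\eps)^{-2}$, for which the points $(u(D(y,I)),v(D(y,I)))$ lie in a single square. Let $(u,v)$ be one of these points. For every $I\in\mathcal I$, the numbers $\alpha_i,\beta_i$ of $y$ in $D(y,I)$ then satisfy
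\begin{equation}\label{eq:stats}
\sum_i\alpha_i\ge u+v-3\eps n,\qquad\sum_i\alpha_i^2\le u+2\eps n,\qquad\sum_i\beta_i\le v+2\eps n.
\end{equation}

\medskip\noindent\textit{Step 3: choosing the cells.} For every $I\subseteq[n]$, fix $I'\in\mathcal I$ minimizing $|I\triangle I'|$. This minimum changes by at most $1$ when one element of $I$ is added or removed, so its variance under $\nu$ is at most $n$ by the Efron--Stein inequality. It vanishes with probability at least $\eta$, so its mean is at most $\sqrt{n/\eta}$. Hence $|I\triangle I'|\le\eps n$ with probability $1-o(1)$.

Partition $[n]$ into sets $I_1,\dots,I_k,W$ by placing the coordinates independently, in each $I_j$ with probability $\rho$ and in $W$ with probability $1-k\rho$. Let $D_j=D(y,I_j')$, and denote its parameters by $p_i^j,\alpha_i^j,\beta_i^j$. These depend only on $I_j$, which has law $\nu$. Given $I_j$, the coordinates outside $I_j$ fall in $W$ independently with probability $\theta$. By \eqref{eq:stats} and Chebyshev's inequality, with probability $1-o(1)$ we have, for all $j$,
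\begin{equation}\label{eq:W}
|I_j\triangle I_j'|\le\eps n,\qquad\sum_{i\in W}(\alpha_i^j)^2\le\theta u+3\eps n,\qquad\sum_{i\in W}\beta_i^j\le\theta v+3\eps n.
\end{equation}
Fix a partition with these properties.

\medskip\noindent\textit{Step 4: framing $y$.} Choose $x_j\in D_j$ for $j\in[k]$, and $\xi\in[k]^n$, all independently and uniformly. Let $T$ be the set of coordinates at which every $x_j$ differs from $y$. Put $w(i)=x_{\xi(i)}(i)$ for $i\in T$, and $w(i)=y(i)$ otherwise. Then $w$ is a descendant of $\{x_1,\dots,x_k\}$. Writing $A_j=|\{i\in T:w(i)=x_j(i)\}|$, we have
\[Z_j:=d(w,x_j)-d(w,y)=d(x_j,y)-|T|-A_j.\]

By \eqref{eq:stats}, $\ee\,d(x_j,y)\ge u+v-3\eps n$. Since $x_j$ agrees with $y$ on $I_j'$, the set $T$ avoids every $I_j'$, and so $|T\setminus W|\le k\eps n$. By \eqref{eq:W} and the Cauchy--Schwarz inequality, for $l\ne j$,
\begin{align*}
\ee|T|&\le\sum_{i\in W}\alpha_i^1\alpha_i^2+k\eps n\le\theta u+(k+3)\eps n,\\
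\ee\,|\{i\in T:x_l(i)=x_j(i)\}|&\le\sum_{i\in W}\sum_{a\ne y(i)}p_i^l(a)p_i^j(a)+k\eps n\le\theta v+(k+3)\eps n,
\end{align*}
where the superscripts refer to the cells. Averaging over $\xi$ shows that $\ee A_j\le\frac1k\theta u+(1-\frac1k)\theta v+(k+3)\eps n$. Together with \eqref{eq:gain}, this gives
\[\ee Z_j\ge u+v-\theta\Big[\Big(1+\frac1k\Big)u+\Big(1-\frac1k\Big)v\Big]-(2k+9)\eps n\ge\eps n.\]
The cells are $\delta$-regular and $\dep([k]^n)\le1/n$, so $\Var Z_j=o(n^2)$ by Lemma \ref{var}. Thus for large $n$ some outcome has $Z_j>0$ for all $j$. Then $\{x_1,\dots,x_k\}$ does not contain $y$ and frames it, a contradiction.

This proves $R(q,k)\le\rho_0$. The value of the limit follows from Proposition \ref{easy}(iii).
\end{proof}

\section{The fixed length version}\label{sec:fixed}

For fixed $n$ we cannot afford error terms. We use the same configuration of $k$ cells through one codeword, but with cells so spread out that the members of the coalition can be made pairwise different on $T$. Such cells are found by the greedy argument behind the sunflower lemma of Erd\H{o}s and Rado \cite{ER}.

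\begin{mydef}
A nonempty set $D\subseteq\Sigma^n$ is \textit{spread on} a nonempty set $S\subseteq[n]$ if its words agree outside $S$, and $p_i^D(a)<1/(kn)$ for all $i\in S$ and $a\in\Sigma$.
\end{mydef}

\begin{lem}\label{spread}
Every set of more than $(kn)^n$ words of length $n$ has a subset which is spread on some $S$.
\end{lem}
\begin{proof}
While some coordinate that has not yet been fixed carries a symbol of frequency at least $1/(kn)$, fix that coordinate and keep only the words with that symbol. If all $n$ coordinates were fixed, more than one word would survive, which is impossible. So the process stops earlier, and we let $S$ be the set of coordinates that were not fixed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Let $r=\lceil n/k^2\rceil$, and partition $[n]$ into $k^2$ possibly empty blocks $B_b$ of size at most $r$. Suppose that $|C|>k^2(kn)^nq^r$. Call a codeword \textit{$b$-rich} if it lies in a subset of $C$ that is spread on a set disjoint from $B_b$.

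At most $(kn)^nq^r$ codewords fail to be $b$-rich. Otherwise more than $(kn)^n$ of them would agree on $B_b$. By Lemma \ref{spread}, a subset of these would be spread on a set $S$. This $S$ must be disjoint from $B_b$, so the words of the subset would be $b$-rich after all. Hence some $y\in C$ is $b$-rich for every $b$. Say $y\in D_b\subseteq C$, where $D_b$ is spread on $S_b$ and $S_b\cap B_b=\emptyset$.

Number the blocks so that $s=|S_1|$ is the smallest of the $|S_b|$, and so that $B_2,\dots,B_k$ have the largest intersections with $S_1$ among the other $k^2-1$ blocks. Those $k^2-1$ blocks cover $S_1$, so $B_2\cup\dots\cup B_k$ contains at least $\frac{k-1}{k^2-1}s=\frac s{k+1}$ elements of $S_1$. Thus $T=S_1\cap\dots\cap S_k$ has size at most $\frac k{k+1}s$, that is, $|T|\le k(s-|T|)$. Partition $T$ into possibly empty sets $T_1,\dots,T_k$ of size at most $s-|T|$.

For $j=1,\dots,k$ in turn, choose $x_j\in D_j$ such that
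\[x_j(i)\notin\{y(i),x_1(i),\dots,x_{j-1}(i)\}\qquad\text{for all }i\in S_j.\]
This is possible, since each of the at most $kn$ forbidden entries excludes less than a fraction $1/(kn)$ of $D_j$. Now $x_j$ differs from $y$ exactly on $S_j\ne\emptyset$, and the $k+1$ words are pairwise different at each coordinate of $T$. Let $w$ equal $x_j$ on $T_j$ for each $j$, and equal $y$ outside $T$. Then $w$ is a descendant of $\{x_1,\dots,x_k\}$, and for every $j$,
\[d(w,x_j)=|S_j|-|T_j|\ge|T|=d(w,y).\]
So $y$ is framed, and $C$ is not a $k$-traceability code.

For the matching lower bound, apply Proposition \ref{easy}(ii) to the largest power of $2$ not exceeding $q$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

\subsection{Alphabets near the threshold}

The table gives the least alphabet size that admits a positive rate, for small $k$.
\begin{center}
\begin{tabular}{c|ccccccc}
$k$&2&3&4&5&6&7&8\\\hline
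range left by \cite{BEN,Kab04,SSW}&3&4--8&5--15&6--23&7--34&8--46&9--61\\
exact value $q_k$&3&8&14&23&33&46&60
\end{tabular}
\end{center}

Just above the threshold, averaging over translates as in \cite{Trif} gives a further bound. Let $q\ge q_k$, identify $\Sigma$ with $\mathbb Z_q$, and let $S=\{1,\dots,q_k-1\}^n$. Translation preserves traceability, and some translate of a code $C$ has at least $|C||S|/q^n$ words in $S$. Theorem \ref{main} therefore yields
\[R(q,k)\le1-\log_q(q_k-1).\]
In particular $R(q_k,k)=O(1/(k^2\log k))$, which is stronger than Theorem \ref{upper} for large $k$.

\subsection{Remaining questions}

Below the threshold we have only shown that $M(n,q,k)$ is subexponential. We do not know whether it is bounded independently of $n$, as is the case beyond the threshold for generalized trifference. We also do not know whether the factor $k^2(kn)^n$ in Theorem \ref{fixed} can be replaced by a function of $k$ alone. Finally, our bounds do not determine $R(q,k)$ for any individual $q\ge q_k$.

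\end{document}
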